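# The field size of higher order MDS codes, up to a constant in the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brakensiek, Dhar and Gopi proved that an $[n,k]$-MDS(3) code needs a field of size at least $\binom{n-2}{k-1}-1$. They asked whether MDS($\ell$) codes need fields of size $n^{\Omega(\ell k)}$. We prove that they do for $\ell\le k$; larger orders impose no further condition on the code. More precisely, for all $\ell\ge3$ and $2\le k\le n-2$, the smallest field carrying an $[n,k]$-MDS($\ell$) code has size $\binom nk^{\Theta(\min\{\ell,k\})}$, with absolute implied constants. It follows that constant-rate linear codes meeting the average-radius generalized Singleton bound for all list sizes up to $L$, where $2\le L\le n$, need fields of size $2^{\Omega(Ln)}$. It also follows that maximally recoverable tensor codes can need fields of size exponential in their block length.

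## 1. Introduction

For a $k\times n$ matrix $G$ and $A\subseteq[n]$, let $G_A$ be the span of the columns indexed by $A$. A linear $[n,k]$ code with generator matrix $G$ is **MDS($\ell$)** [BGM22] if

$$\dim(G_{A_1}\cap\dots\cap G_{A_\ell})=\dim(W_{A_1}\cap\dots\cap W_{A_\ell})$$

for all $A_1,\dots,A_\ell\subseteq[n]$ of size at most $k$. Here $W$ is a $k\times n$ matrix of independent indeterminates. Let $q(n,k,\ell)$ be the least size of a field over which such a code exists.

### Previous results

Random constructions give $q(n,k,\ell)\le n^{O(\ell\min\{k,n-k\})}$ [KMG21, BGM22, BGM23]; see also [ACKL23]. The known lower bounds are as follows.

- Kong, Ma and Ge [KMG21] proved $q(n,n-2,4)=\Omega(n^2)$.
- Brakensiek, Gopi and Makam [BGM22] proved $q(n,k,\ell)=\Omega_\ell(n^{\min\{\ell,k,n-k\}-1})$.
- The main theorem of Brakensiek, Dhar and Gopi [BDG22] is
$$q(n,k,\ell)\ge q(n,k,3)\ge\binom{n-2}{k-1}-1\qquad(\ell\ge3).$$

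Alrabiah, Guruswami and Li [AGL24] extended the last argument to nonlinear and to approximately optimal list-decodable codes. For $k=3$, Feneux, Neri and Santonastaso [FNS26] improved the bound by an additive 2, and by an asymptotic factor of 2 for Reed–Solomon codes.

To my knowledge, the exponent in the bound of [BDG22] has remained the best general one, however large $\ell$ is. The first open question in [BDG22] asks whether the lower bound can be raised to $n^{\Omega(\ell k)}$. The question concerns $\ell\le k$, because MDS($\ell$) is equivalent to MDS($k$) for $\ell\ge k$.

### New results

**Theorem 1.** Let $\ell\ge3$, $2\le k\le n-2$ and $h=\min\{\ell,k\}$. Then

$$\binom nk^{h/1536}\le q(n,k,\ell)\le\binom nk^{4h}.$$

The new part is the lower bound. The upper bound is the standard existence argument, which we include in a form valid for all parameters. For fixed $3\le\ell\le k$, the theorem gives $q(n,k,\ell)=n^{\Theta(\ell k)}$, which answers the question of [BDG22].

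The lower bound comes from a more precise statement.

**Theorem 2.** Let $m=2^t$ for an integer $t\ge0$. If $\ell\ge12m-5$ and $24m\le k\le n-2$, then

$$q(n,k,\ell)\ge\left(\frac1{10}\binom{n-24m}{k-24m+1}\right)^m.$$

For example, for fixed $\ell\ge7$ and $k\ge2\ell+10$, this gives $q(n,k,\ell)=\Omega_k(n^{\ell(k-2\ell-9)/24})$.

A separate short argument improves the exponent of [BDG22] already at order five.

**Theorem 3.** For $3\le k\le n-2$,

$$q(n,k,5)\ge\left\lfloor\frac13\binom{n-4}{k-3}\right\rfloor\binom{n-4}{k-2}^{1/3}.$$

At constant rate this is $\binom nk^{4/3-o(1)}$. For fixed $k$ it is $\Omega_k(n^{(4k-11)/3})$, which beats $n^{k-1}$ when $k\ge9$.

We do not improve the known exponents for $\ell=3,4$, and we have not optimized the constants. Section 8 gives the consequences for list decoding and tensor codes.

### Outline of the proof

The argument of [BDG22] produces a large number $N$ of distinct projective points, each described by one dual codeword. With a constant number of further codewords, we can describe the line through two points already described, or the intersection point of two lines already described.

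The MDS($\ell$) property prevents points from three separately built families from being collinear. An elementary count then shows that, among three such families of size $M$, some two span at least $M^2/4$ lines. The dual statement holds for lines.

Alternating the two operations therefore roughly squares the number of objects, while roughly doubling the number of codewords describing each one. After about $\log_2\ell$ rounds we have $N^{\Omega(\ell)}$ distinct objects in a projective plane over the field.

## 2. Preliminaries

A linear $[n,b]$ code is **LD-MDS($\le L$)** [Rot22] if, for every $1\le j\le L$, all distinct codewords $f_0,\dots,f_j$ and every word $y$ satisfy

$$\sum_{i=0}^j\operatorname{wt}(f_i-y)>j(n-b).$$

This says that the code meets the generalized Singleton bound [ST23], in the average-radius sense, for every list size up to $L$. We use two published results.

**Fact A** [BGM23]. For $\ell\ge2$, a linear code $C$ is MDS($\ell$) if and only if $C^\perp$ is LD-MDS($\le\ell-1$).

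**Fact B** [BGM22, Lemma 3.1]. An MDS $[n,k]$ code with generator matrix $G$ is MDS($\ell$) if and only if $\bigcap_iG_{A_i}=0$ for all $A_1,\dots,A_\ell\subseteq[n]$ with $|A_i|\le k$, $\sum_i|A_i|=(\ell-1)k$ and $\bigcap_iW_{A_i}=0$.

In all the lower bound proofs, $C$ is an $[n,k]$-MDS($\ell$) code over $\mathbb F=\mathbb F_q$ with $\ell\ge3$, and

$$D=C^\perp,\qquad b=\dim D=n-k\ge2.$$

Let $f_0,\dots,f_j\in D$ be distinct, with $1\le j\le\ell-1$, and let $y\in\mathbb F^n$. Put $\nu(s)=|\{i:f_i(s)=y(s)\}|$. Since $\sum_s\nu(s)=(j+1)n-\sum_i\operatorname{wt}(f_i-y)$, Fact A gives

$$\sum_{s\in[n]}(\nu(s)-1)<jb.\tag{1}$$

This is the only property of $D$ that we use. It is preserved when coordinates are multiplied by nonzero scalars.

The case $j=1$ shows that a nonzero word of $D$ has at most $b-1$ zeros. Write $D_B$ for the subspace of words vanishing on $B$. Then $\dim D_B=b-|B|$ whenever $|B|\le b$. Two cases will be used.

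- If $|B|=b-1$, fix a word $g_B$ spanning $D_B$. Its zero set is exactly $B$.
- If $|B|=b-2$, evaluation at any two coordinates outside $B$ is a bijection $D_B\to\mathbb F^2$. So for distinct $s_1,s_2,s_3\notin B$, the set $\{(c(s_1),c(s_2),c(s_3)):c\in D_B\}$ is defined by one equation
$$\alpha_1x_1+\alpha_2x_2+\alpha_3x_3=0,\qquad\alpha_1\alpha_2\alpha_3\ne0.\tag{2}$$

The next lemma is the argument of [BDG22], in the list-decoding form of [AGL24].

**Lemma 4.** For distinct $s,s'\in[n]$, the map $B\mapsto g_B(s')/g_B(s)$ is injective on the $(b-1)$-subsets of $[n]\setminus\{s,s'\}$. In particular, $q\ge\binom{n-2}{b-1}$.

*Proof.* Suppose $B\ne B'$ give the same ratio. Scale $g_B$ and $g_{B'}$ so that they agree at $s$ and $s'$. Let $y$ equal $g_B$ on $\{s,s'\}$ and $0$ elsewhere. For the three distinct words $0,g_B,g_{B'}$, the left side of (1) is $2+2(b-1)=2b$. This contradicts (1) with $j=2$. ∎

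## 3. Three sets with no common line

**Lemma 5.** Let $X_1,X_2,X_3$ be sets of $M\ge1$ points each in the projective plane over $\mathbb F_q$. Suppose that no line meets all three sets. Then the sets are pairwise disjoint, and:

1. for some $i\ne i'$, at least $M^2/4$ lines meet both $X_i$ and $X_{i'}$;
2. $M\le q$.

By projective duality, the same holds with points and lines exchanged.

Part 1 is in the spirit of Beck's theorem [Bec83]. Part 2 is a planar form of a lemma of Gopi, Guruswami and Yekhanin [GGY20].

*Proof.* If two of the sets shared a point, a line through that point and a point of the third set would meet all three. So the sets are disjoint.

Let $\mathcal L$ be the set of lines meeting two of the sets. For $\lambda\in\mathcal L$, let $u_\lambda,v_\lambda\ge1$ be its numbers of points in those two sets. Count pairs of points from different sets, ordered pairs of distinct points from the same set, and incidences. This gives

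$$\begin{aligned}
\sum_{\lambda\in\mathcal L}u_\lambda v_\lambda&=3M^2,\\
\sum_{\lambda\in\mathcal L}\big(u_\lambda(u_\lambda-1)+v_\lambda(v_\lambda-1)\big)&\le3M(M-1),\\
\sum_{\lambda\in\mathcal L}(u_\lambda+v_\lambda)&\le3M(q+1).
\end{aligned}$$

Every integer $u$ satisfies $(u-1)(u-2)\ge0$, or equivalently $\frac12u^2\le\frac12+\frac34u(u-1)$. Hence, for integers $u,v$,

$$uv\le\frac{u^2+v^2}2\le1+\frac34\big(u(u-1)+v(v-1)\big).$$

Summing over $\mathcal L$ gives $3M^2\le|\mathcal L|+\frac94M^2$, so $|\mathcal L|\ge\frac34M^2$. One of the three pairs of sets accounts for at least a third of these lines. This proves part 1.

For part 2, sum the inequality $2uv\le u(u-1)+v(v-1)+(u+v)$ over $\mathcal L$. We obtain $6M^2\le3M(M-1)+3M(q+1)$, which is $M\le q$. ∎

## 4. Linear systems with only the zero solution

Fix a partition $[n]=S\sqcup Z$ with $|Z|\ge b$. We will require codewords to agree at coordinates in $S$ and to vanish at coordinates in $Z$.

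### 4.1 Graphs

A graph is *3-edge-connected* if at least three edges leave every nonempty proper set of vertices. The next lemma is a partition-connectivity count of the kind used for list decoding in [GLSTW21].

**Lemma 6.** Let $\Gamma$ be a 3-edge-connected bipartite graph with parts $V_1,V_2$ and at most $\ell-1$ vertices. Label its edges by distinct elements of $S$. Give each vertex $v$ a set $B_v\subseteq Z$, of size $b-1$ if $v\in V_1$ and of size $b-2$ if $v\in V_2$. Assume that the sets $B_v$ with $v\in V_1$ are not all equal.

Suppose that words $c_v\in D_{B_v}$ satisfy $c_v(s)=c_w(s)$ for every edge $vw$, where $s$ is the label of that edge. Then every $c_v$ is zero.

*Proof.* Suppose not. Let $f_1,\dots,f_j$ be the distinct nonzero words among the $c_v$, so that $1\le j\le\ell-1$. Put $f_0=0$ and $U_i=\{v:c_v=f_i\}$ for $0\le i\le j$. Call an edge *crossing* if its ends lie in different classes $U_i$.

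Define $y(s)=c_v(s)=c_w(s)$ if $s$ labels the edge $vw$, and $y(s)=0$ if $s$ is not a label. Then $\nu(s)\ge1$ for every $s$, and $\nu(s)\ge2$ if $s$ labels a crossing edge. Writing $z_i$ for the number of zeros of $f_i$ in $Z$, we get

$$\sum_s(\nu(s)-1)\ge\sum_{i=1}^jz_i+\#\{\text{crossing edges}\}.\tag{3}$$

Let each crossing edge give weight $1/3$ to the class of its end in $V_1$, and weight $2/3$ to the class of its end in $V_2$.

Fix $i\ge1$. The class $U_i$ is not the whole vertex set. Otherwise $f_i$ would vanish on two different $(b-1)$-sets and so have at least $b$ zeros. Thus at least three edges leave $U_i$. There are two cases.

- If $U_i$ meets $V_1$, then $z_i\ge b-1$ and $U_i$ receives weight at least $1$.
- If $U_i\subseteq V_2$, then $z_i\ge b-2$ and $U_i$ receives weight at least $2$.

So the right side of (3) is at least $jb$, contradicting (1). ∎

### 4.2 Diagrams

Fix sets $B_*,B_\circ\subseteq Z$ with $|B_*|=b-1$ and $|B_\circ|=b-2$. After rescaling coordinates, we may assume that $g_{B_*}(s)=1$ for all $s\in S$. Let $\mathcal B$ be the collection of all $(b-1)$-subsets of $Z$ other than $B_*$.

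Suppose that $S$ is partitioned into ordered triples $T=(T(1),T(2),T(3))$, called **ports**. For a word $c$, write

$$c|_T=\big(c(T(1)),c(T(2)),c(T(3))\big)\in\mathbb F^3.$$

A **diagram** is a finite tree with the following structure.

- Each vertex is a *source* of degree 1, a *meet* of degree 3, or a *join* of degree 3.
- Each edge has exactly one end at a join.
- Each edge $e$ carries a port $T_e$, and these ports are distinct.
- Each source $v$ carries a set $B_v\in\mathcal B$.

A **solution** of a diagram assigns a vector $x_e\in\mathbb F^3$ to each edge, subject to one condition at each vertex.

- **(S)** At a source $v$ with edge $e$, the vector $x_e$ is a scalar multiple of $g_{B_v}|_{T_e}$.
- **(M)** At a meet with edges $e_1,e_2,e_3$, we have $x_{e_1}=x_{e_2}=x_{e_3}$.
- **(J)** At a join with edges $e_1,e_2,e_3$, for each $r\in\{1,2,3\}$ there is a word $c\in D_{B_\circ}$ such that $c(T_{e_i}(r))=x_{e_i}(r)$ for $i=1,2,3$.

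Applying (2) for each $r$ shows that (J) is equivalent to an equation

$$\Delta_1x_{e_1}+\Delta_2x_{e_2}+\Delta_3x_{e_3}=0.\tag{4}$$

Here the $\Delta_i$ are invertible diagonal $3\times3$ matrices. They depend only on the three ports at the join, and not on the sets at the sources.

**Lemma 7.** Consider a diagram with $p\ge3$ sources, where $4p-6\le\ell-1$. If it contains a meet, or two sources carrying different sets, then its only solution is zero.

*Proof.* The tree has $p-2$ vertices of degree 3. Take three copies of it, and identify the three copies of each source. The resulting graph $\Gamma$ has $p+3(p-2)=4p-6$ vertices. Label the $r$-th copy of an edge $e$ by $T_e(r)$. These labels are distinct.

Let $V_1$ consist of the sources, with their sets $B_v$, and the copies of the meets, each with the set $B_*$. Let $V_2$ consist of the copies of the joins, each with the set $B_\circ$. This is a bipartition of $\Gamma$. By the hypothesis, and since $B_*\notin\mathcal B$, the sets on $V_1$ are not all equal.

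To see that $\Gamma$ is 3-edge-connected, split its vertices into two nonempty sides. If two sources lie on different sides, the three copies of the path between them are edge-disjoint, and each crosses the cut. Otherwise all sources lie on one side, and the other side contains a copy of a vertex of degree 3. Within that copy of the tree, three edge-disjoint paths lead from this vertex to sources, and each crosses the cut.

Now let $(x_e)$ be a solution. Assign codewords to the vertices of $\Gamma$ as follows.

- At a source $v$, take the multiple of $g_{B_v}$ given by (S).
- At the $r$-th copy of a meet whose common vector is $x$, take $x(r)g_{B_*}$.
- At the $r$-th copy of a join, take the word given by (J) for $r$.

The words at both ends of the $r$-th copy of $e$ take the value $x_e(r)$ at its label. By Lemma 6 all these words are zero, so every $x_e$ is zero. ∎

## 5. Proof of Theorem 2

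Take $|S|=24m$, so that there are $8m$ ports and $|Z|=n-24m\ge b$. Put

$$N=\binom{|Z|}{b-1}=\binom{n-24m}{k-24m+1}.$$

We must show that $q\ge(N/10)^m$, so we may assume $N\ge10$. Define

$$M_0=\left\lfloor\frac{N-1}2\right\rfloor\ge\frac{2N}5,\qquad M_{j+1}=\left\lceil\frac{M_j^2}4\right\rceil.$$

Since $M_{j+1}/4\ge(M_j/4)^2$, we have $M_t\ge4(M_0/4)^{2^t}\ge(N/10)^m$. It therefore suffices to prove that $M_t\le q$.

Fix disjoint subcollections $\mathcal B_0,\mathcal B_1\subseteq\mathcal B$, each of size $M_0$. From now on, *points* and *lines* are the one- and two-dimensional subspaces of $\mathbb F^3$.

### Branches and families

A **branch of height $j$** is a complete binary tree of height $j$, with one extra dangling edge at its root, called the *output*. Its $2^j$ leaves have height 0 and are sources, each carrying a set from $\mathcal B$. Vertices at odd heights are joins, and vertices at positive even heights are meets. The edges incident to joins carry distinct ports. Thus the output has a port when $j$ is odd. When $j$ is even, the output receives a port once it is attached to a join.

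The **value** of a branch is the subspace of $\mathbb F^3$ formed by the output vectors of all assignments that satisfy (S), (M) and (J) at its vertices. For even $j>0$, the value does not depend on the port later given to the output, because (M) does not involve ports. For $j=0$, the value with source set $B$ and port $T$ is the point spanned by $g_B|_T$.

For $j\ge1$, a **family of height $j$** is a set of exactly $M_j$ branches of height $j$ such that:

- they have the same tree and the same ports, and differ only in the sets at the sources;
- their values are distinct points if $j$ is even, and distinct lines if $j$ is odd.

A family of height 0 has a *type* $\varepsilon\in\{0,1\}$. It consists of the $M_0$ single sources carrying the sets in $\mathcal B_\varepsilon$, and it uses no ports. By Lemma 4, its values are distinct points whichever port is given to the output.

### One step

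**Lemma 8.** Let $0\le j\le t$, and take three families of height $j$ that use pairwise disjoint sets of ports. If $j=0$, assume that both types occur among them. If $j$ is even, take also three new ports.

Then $M_j\le q$. Moreover, some two of the three families can be combined into a family of height $j+1$. This family uses only the ports of those two families and, if $j$ is even, the three new ports.

*Proof.* Choose any one branch from each family. If $j$ is even, attach the three outputs to a new join, giving the $i$-th new port to the output of the $i$-th branch. If $j$ is odd, attach them to a new meet.

The result is a diagram with $p=3\cdot2^j\le3m$ sources, so $4p-6\le12m-6\le\ell-1$. It contains a meet if $j\ge1$, and two sources with different sets if $j=0$. By Lemma 7, it has only the zero solution. This holds for every choice of the three branches.

*Suppose $j$ is even.* The matrices $\Delta_1,\Delta_2,\Delta_3$ in (4) for the new join do not depend on the chosen branches. Let

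$$X_i=\{\Delta_iP:P\text{ is a value of the }i\text{-th family}\},$$

a set of $M_j$ points.

Suppose some line contained points $\Delta_iP_i\in X_i$ for $i=1,2,3$. Then there would be vectors $x_i\in P_i$, not all zero, with $\sum_i\Delta_ix_i=0$. By the definition of value, they would extend to a nonzero solution of the corresponding diagram. So no line meets all three sets.

By Lemma 5, the sets are disjoint and $M_j\le q$. Also, after renumbering, at least $M_{j+1}$ distinct lines join a point of $X_1$ to a point of $X_2$.

Now attach to the new join only a branch from the first family and a branch from the second. Use its third edge, with the same port as before, as the output. If the two branches have values $P_1$ and $P_2$, then by (4) the new branch has value

$$\Delta_3^{-1}(\Delta_1P_1+\Delta_2P_2).$$

These values are lines, and at least $M_{j+1}$ different ones occur. Keep $M_{j+1}$ branches with distinct values.

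*Suppose $j$ is odd.* Let $X_i$ be the set of the $M_j$ lines that are values of the $i$-th family. A nonzero vector lying on one line from each $X_i$ would extend to a nonzero solution of the corresponding diagram. So there is no such vector.

By the dual form of Lemma 5, the sets are disjoint and $M_j\le q$. Also, after renumbering, there are at least $M_{j+1}$ distinct points $\lambda_1\cap\lambda_2$ with $\lambda_1\in X_1$ and $\lambda_2\in X_2$.

Attach to the new meet only branches from the first two families, and use its third edge as the output. By (M), branches with values $\lambda_1,\lambda_2$ give a branch with value $\lambda_1\cap\lambda_2$. Again keep $M_{j+1}$ branches with distinct values. ∎

### Iteration

Put $K_j=2^{t-j+2}-1$. Then $K_j=2K_{j+1}+1$ and $K_t=3$. Start with $K_0$ families of height 0, where the $i$-th has type $i\bmod2$.

For $j=0,1,\dots,t$, round $j$ starts with $K_j$ families of height $j$, numbered $1,\dots,K_j$, that use pairwise disjoint sets of ports. For $i=1,\dots,K_{j+1}$, apply Lemma 8 to family $2i$, family $2i+1$, and the unique family among $1,\dots,2i-1$ that has not yet been combined. The third family in each application is left unchanged and remains available. If $j$ is even, use three previously unused ports in each application.

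In round 0, families $2i$ and $2i+1$ have different types, as the lemma requires. Each round produces $K_{j+1}$ families of height $j+1$ that use pairwise disjoint sets of ports.

The total number of ports needed is

$$3\sum_{\substack{0\le j\le t\\ j\text{ even}}}K_{j+1}<3\cdot2^{t+1}\left(1+\frac14+\frac1{16}+\cdots\right)=8m,$$

so enough are available. In round $t$, Lemma 8 gives $M_t\le q$. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

Put $b=n-k$ and $Q=\binom nk=\prod_{i=1}^b(1+k/i)$.

### Lower bound

For an integer $\sigma$ with $0\le\sigma\le k/2+1$,

$$\binom{n-\sigma}{b-1}=\prod_{i=1}^{b-1}\Big(1+\frac{k-\sigma+1}i\Big)\ge\prod_{i=1}^{b-1}\Big(1+\frac k{2i}\Big)\ge\prod_{i=1}^{b-1}\Big(1+\frac ki\Big)^{1/2}\ge Q^{1/4}.\tag{5}$$

The last step holds because $b\ge2$ and the omitted factor of $Q$ is its smallest.

If $h<48$, then Lemma 4 and (5) with $\sigma=2$ give $q\ge Q^{1/4}\ge Q^{h/1536}$.

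If $h\ge48$, let $m$ be the largest power of two with $48m\le h$. Then $m>h/96$, $12m-5\le\ell$ and $24m\le k/2$. By (5), the number $N=\binom{n-24m}{b-1}$ satisfies both $N\ge Q^{1/4}$ and $N\ge1+k/2\ge25$. Since $25^{3/4}>10$, we have $N/10\ge N^{1/4}\ge Q^{1/16}$. Theorem 2 now gives

$$q\ge Q^{m/16}\ge Q^{h/1536}.$$

### Upper bound

A tuple in Fact B satisfies $\sum_i(k-|A_i|)=k$, so at most $k$ of its sets have size less than $k$. In an MDS code, a set of size $k$ spans the whole space and can be omitted from the intersection. It therefore suffices to treat tuples of $h$ sets.

Fix such a tuple and let $E_i=[n]\setminus A_i$. These sets cover $[n]$, because $\bigcap_iW_{A_i}=0$. With $d(s)=|\{i:s\in E_i\}|$, we have

$$\sum_s(d(s)-1)=hn-(h-1)k-n=(h-1)b.$$

Let $G$ generate an MDS code with dual $D$. Vectors in $\bigcap_iG_{A_i}$ correspond bijectively to tuples $(e_1,\dots,e_h)$ with $\operatorname{supp}e_i\subseteq A_i$ and $Ge_1=\dots=Ge_h$. Setting $c_i=e_1-e_i$ identifies these tuples with the solutions of

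$$c_1=0,\qquad c_2,\dots,c_h\in D,\qquad c_i(s)=c_{i'}(s)\quad(s\in E_i\cap E_{i'}).\tag{6}$$

The inverse map sets $e_1(s)=c_i(s)$ for any $i$ with $s\in E_i$, and $e_i=e_1-c_i$.

In terms of a $b\times n$ generator matrix $H$ of $D$, system (6) is a square linear system of order $(h-1)b$. Its determinant is a polynomial of degree at most $(h-1)b$ in the entries of $H$. This polynomial is nonzero, since it does not vanish at a parity-check matrix of the code generated by $W$.

System (6) is determined by the set $\{(i,s):s\in A_i\}$, which has size $(h-1)k$. It is also determined by the set $\{(i,s):s\in E_i,\ d(s)\ge2\}$, which has size at most $2(h-1)b$. Let $a=\min\{k,b\}\le n/2$. The number of different systems is then at most

$$\sum_{i\le2ha}\binom{hn}i\le\Big(\frac{en}{2a}\Big)^{2ha}\le\Big(\frac na\Big)^{3ha}\le Q^{3h}.$$

Multiply the determinants of all these systems and the $Q$ maximal minors of $H$. The product is a nonzero polynomial of degree at most $hb\,Q^{3h}\le Q^{3h+1}$, since $hb\le n^2/4\le\binom n2\le Q$.

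Over any field with more than $Q^{3h+1}$ elements, this product is nonzero at some $H$. The code with parity-check matrix $H$ is MDS, and by Fact B it is MDS($\ell$). Taking the field size to be a power of two gives $q(n,k,\ell)\le2Q^{3h+1}\le Q^{4h}$. ∎

## 7. Proof of Theorem 3

Let $\ell=5$. Choose four coordinates $s_0,s_1,s_2,s_3$, and let $Z$ be the set of the remaining ones. Put $M=\lfloor\frac13\binom{n-4}{b-1}\rfloor$. We may assume $M\ge1$.

Take disjoint collections $\mathcal B_1,\mathcal B_2,\mathcal B_3$ of $(b-1)$-subsets of $Z$, each of size $M$. By Lemma 4, each set

$$R_i=\{g_B(s_i)/g_B(s_0):B\in\mathcal B_i\}\subseteq\mathbb F^*$$

has $M$ elements.

For a $(b-2)$-set $B\subseteq Z$, write equation (2) for $s_1,s_2,s_3$ as $x_2=\alpha_Bx_1+\beta_Bx_3$, where $\beta_B\ne0$. Substituting the word $g=g_{B\cup\{s_3\}}$ shows that $\alpha_B=g(s_2)/g(s_1)$. By Lemma 4, the numbers $\alpha_B$ are distinct. Thus the equations

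$$x_2=\alpha_Bx_1+\beta_B\rho_3\qquad(B\subseteq Z,\ |B|=b-2,\ \rho_3\in R_3)\tag{7}$$

define $M\binom{n-4}{b-2}$ distinct nonvertical lines in the affine plane $\mathbb F^2$.

We claim that none of these lines meets $R_1\times R_2$. Suppose that the line given by $(B,\rho_3)$ contains $(\rho_1,\rho_2)\in R_1\times R_2$. For $i=1,2,3$ there are $B_i\in\mathcal B_i$ and $f_i\in D_{B_i}$ with $f_i(s_0)=1$ and $f_i(s_i)=\rho_i$. There is also $f_4\in D_B$ with $f_4(s_i)=\rho_i$ for $i=1,2,3$.

The words $f_0=0,f_1,f_2,f_3$ are distinct, and $f_4\ne0$. Define $y(s_0)=1$, $y(s_i)=\rho_i$ for $i=1,2,3$, and $y=0$ on $Z$.

- If $f_4\notin\{f_1,f_2,f_3\}$, the left side of (1) for $f_0,\dots,f_4$ is at least $3(b-1)+(b-2)+2+3=4b$.
- Otherwise, the left side of (1) for $f_0,\dots,f_3$ is at least $3(b-1)+2+2>3b$.

Both cases contradict (1), which proves the claim.

We finish with the standard second-moment argument, as in [GGY20]. Choose one of the $q^2$ nonvertical lines uniformly at random. It contains a given point with probability $1/q$, and two given distinct points with probability at most $1/q^2$. Its number of points in $R_1\times R_2$ therefore has mean $M^2/q$ and variance at most $M^2/q$. By Chebyshev's inequality, it misses $R_1\times R_2$ with probability at most $q/M^2$.

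Comparing with the lines (7) gives

$$M\binom{n-4}{b-2}\le\frac{q^3}{M^2}.$$

Since $\binom{n-4}{b-1}=\binom{n-4}{k-3}$ and $\binom{n-4}{b-2}=\binom{n-4}{k-2}$, this is Theorem 3. ∎

## 8. Consequences

Fact A and Theorem 1 give the following at once.

**Corollary 9 (average-radius list decoding).** Let $L\ge2$ and $2\le b\le n-2$. The smallest field carrying a linear $[n,b]$ code that is LD-MDS($\le L$) has size

$$\binom nb^{\Theta(\min\{L,n-b\})}.$$

For $2\le L\le n$, this is $2^{\Theta(Ln)}$ at any fixed rate in $(0,1)$, and $n^{\Theta(L)}$ in dimension two. The previous lower bounds in these cases were $2^{\Omega(n)}$ [BDG22] and, for $L\ge3$, $\Omega(n^2)$ [KMG21].

The exponential bound of [BDG22] for ordinary list decoding also strengthens when more list sizes are required to be optimal.

**Corollary 10 (ordinary list decoding).** Let $L\ge2$, and let $D$ be a linear $[n,b]$ code over $\mathbb F_q$ with $b\ge2$. Suppose that $k=n-b$ is at least $(L+1)^2$ and is divisible by each of $2,\dots,L+1$. Suppose also that, for every $1\le j\le L$, each Hamming ball of radius $jk/(j+1)$ contains at most $j$ codewords. Then

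$$q\ge\left(1+\frac{(L+1)b}k\right)^{k/1536}.$$

At a fixed rate in $(0,1)$, this is $L^{\Omega(n)}$.

*Proof.* The case $j=1$ shows that $D$ is MDS. Put $k'=k/(L+1)$, and puncture $D$ to $n'=b+k'$ coordinates. We claim that the resulting $[n',b]$ code is LD-MDS($\le L$).

Otherwise, for some $j\le L$, there are $j+1$ distinct punctured codewords whose numbers of agreements $a_i$ with some word $y$ satisfy $\sum_ia_i\ge n'+jb$. The integers $d_i=b+k/(j+1)-a_i$ are nonnegative because $a_i\le n'$, and their sum is at most $n-n'$. Extend $y$ so that it agrees with the $i$-th codeword on $d_i$ of the deleted coordinates, using disjoint coordinates for different $i$. All $j+1$ codewords then lie within distance $jk/(j+1)$ of the extended word, a contradiction.

The dual of the punctured code is therefore an $[n',k']$-MDS($L+1$) code, with $k'\ge L+1$. Theorem 1 gives $q\ge\binom{n'}{k'}^{(L+1)/1536}\ge(n'/k')^{k/1536}$. ∎

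An $(m,n,a,b)$ tensor code is the tensor product of an $[m,m-a]$ column code and an $[n,n-b]$ row code. It is *maximally recoverable* (MR) if it corrects every erasure pattern that a generic such code corrects. When $a=1$ and the column code is the parity-check code, the tensor code is MR if and only if the row code is MDS($m$) [BGM22]. For general $a\ge1$, the row code of an MR tensor code is MDS($m-a+1$) [BDG22, Section 3]. Theorem 1 therefore gives the following.

**Corollary 11 (tensor codes).** Let $a\ge1$, $m-a\ge2$ and $2\le b\le n-2$. Every MR $(m,n,a,b)$ tensor code over $\mathbb F_q$ satisfies

$$q\ge\binom nb^{\min\{m-a+1,\,n-b\}/1536}.$$

For $a=1$ this is optimal up to the constant in the exponent.

In particular, MR $(n,n,\lfloor n/2\rfloor,\lfloor n/2\rfloor)$ tensor codes need $q\ge2^{\Omega(n^2)}$, which is exponential in their block length $n^2$. The bound of [BDG22] for these codes is $2^{\Omega(n)}$.
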